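# Circle-like arc continua with a prescribed number of orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boroński, Gruenhage and Kozlowski constructed nonmetrizable indecomposable circle-like continua with any prescribed number $\kappa$ of orbits. We show in ZFC that for $1\le\kappa\le\mathfrak c$ there are $2^{\mathfrak c}$ such continua that are separable and first countable and whose nondegenerate proper subcontinua are all ordinary arcs. The case $\kappa=1$ answers a 1982 question of Gutek and Hagopian. Both the range of $\kappa$ and the number of examples are optimal for first countable continua. For every infinite $\kappa$ we also construct long solenoids with $\kappa$ orbits and weights cofinal in $\aleph_{\kappa^+}$, and we count all long solenoids with $\kappa$ orbits under GCH.

## 1. Introduction

A *continuum* is a compact connected Hausdorff space. An *arc* is a space homeomorphic to $[0,1]$. An *arc continuum* is a nondegenerate continuum whose nondegenerate proper subcontinua are all arcs. A continuum is *circle-like* if every open cover has a finite open refinement that is a circular chain. A space is *$1/\kappa$-homogeneous* if its homeomorphism group has exactly $\kappa$ orbits. Throughout, $\mathfrak c=2^{\aleph_0}$, and $\vec p=(p_1,p_2,\dots)$ is an arbitrary fixed sequence of integers greater than $1$.

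### Previous results

Boroński, Gruenhage and Kozlowski [BGK] associate an indecomposable circle-like *long solenoid* $S(\Lambda,\vec p)$ with each ordered continuum $\Lambda$. They prove that:

* for every cardinal $\kappa\ge1$, some nonmetrizable $S(\Lambda,\vec p)$ is $1/\kappa$-homogeneous;
* for uncountable $\kappa$, there are $2^\kappa$ such spaces of weight $\kappa$.

These examples are nonseparable and have nonmetrizable proper subcontinua. Boroński and Smith [BS] later obtained solenoidal continua of nonmetric pseudo-arcs with any finite number of orbits. These also have nonmetrizable proper subcontinua, and they are not first countable.

Metrizable indecomposable circle-like examples are known for $\kappa=2$ [PV, B1], for finite $\kappa>2$ [JMP], and for $\kappa=\aleph_0$ [B2]. Boroński [B3] recently showed that the pseudo-circle and the pseudo-solenoids have $\mathfrak c$ orbits.

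Hagopian [H] proved that the circle and the solenoids are the only homogeneous metrizable arc continua. Gutek and Hagopian [GH] constructed a nonmetrizable homogeneous indecomposable arc continuum and asked whether one can be circle-like. This question is restated in [BGK, §2], where the example has every required property except that of being an arc continuum. I know of no earlier solution.

### New results

**Theorem A.** *For every cardinal $1\le\kappa\le\mathfrak c$ there are $2^{\mathfrak c}$ pairwise nonhomeomorphic $1/\kappa$-homogeneous continua $X$ such that:*

1. *$X$ is indecomposable, circle-like, and has the shape of the $\vec p$-adic solenoid;*
2. *every nondegenerate proper subcontinuum of $X$ is an arc;*
3. *$X$ is separable, first countable, and of weight $\mathfrak c$, hence nonmetrizable.*

*In particular, the question of Gutek and Hagopian has a positive answer.*

Section 6 shows that a first countable continuum has at most $\mathfrak c$ orbits and that there are only $2^{\mathfrak c}$ such continua. It also shows that, even without first countability, indecomposable arc continua cannot realize all cardinals.

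The second theorem extends the counting result of [BGK] for every infinite $\kappa$.

**Theorem B.** *Let $\kappa$ be infinite.*

1. *If $\kappa<\lambda<\aleph_{\kappa^+}$ and the cardinal $\lambda$ is not the successor of a singular cardinal, then there are $2^\lambda$ pairwise nonhomeomorphic $1/\kappa$-homogeneous spaces $S(\Lambda,\vec p)$ of weight $\lambda$.*
2. *If $S(\Lambda,\vec p)$ is $1/\kappa$-homogeneous, then $|\Lambda|\le2^\mu$ for some $\mu<\aleph_{\kappa^+}$.*

*Consequently, under GCH there are exactly $\aleph_{\kappa^+}$ homeomorphism types of $1/\kappa$-homogeneous spaces $S(\Lambda,\vec p)$.*

Under GCH, the construction in [BGK] gives $\kappa^+$ types. We also prove the conjecture on orbits stated in [BGK, §3] (Proposition 7).

The spaces in Theorem A are resolutions of a solenoid in the sense of Fedorchuk, who used resolutions to build homogeneous compacta [F]. We insert countably many arcs into each of $\mathfrak c$ composants. The main step is Lemma 4, which produces homeomorphisms that move points of the inserted arcs to ordinary points.

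## 2. Solenoids

Put $k_0=1$, $k_n=p_1\cdots p_n$, and $G=\varprojlim\mathbb Z/k_n\mathbb Z$. This is a Cantor group containing $\mathbb Z$.

For an ordered continuum $\Lambda$, order $L=\mathbb Z\times(\Lambda\setminus\{\max\Lambda\})$ lexicographically, and let $\mathbb Z$ act by shifting the first coordinate. By definition, $S(\Lambda,\vec p)=\varprojlim L/k_n\mathbb Z$. The map $(c,x)\mapsto(x+c_n)_n$ gives an identification
$$S(\Lambda,\vec p)=(G\times L)/\tau,\qquad \tau(c,x)=(c+1,x-1).$$
We write $[c,x]$ for the class of $(c,x)$. We use the following standard fact.

**(S)** *The nondegenerate proper subcontinua of $S(\Lambda,\vec p)$ are exactly the images of the sets $\{c\}\times[x,y]$ with $x<y$, and these sets embed.*

Indeed, a proper subcontinuum has a proper projection in some $L/k_n\mathbb Z$. The full preimage of that projection is the product of a Cantor set and an interval of $L$, and the subcontinuum lies in one slice.

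For $\Lambda=[0,1]$ we obtain the $\vec p$-adic solenoid $\Sigma=(G\times\mathbb R)/\tau$. It is an indecomposable circle-like metrizable continuum and a divisible abelian group. Define homomorphisms
$$\iota:\mathbb R\to\Sigma,\quad \iota(t)=[0,t],\qquad\qquad \chi:\Sigma\to\mathbb R/\mathbb Z,\quad \chi[c,t]=t+\mathbb Z.$$
The kernel of $\chi$ is a copy of $G$. The group $[\Sigma,\mathbb R/\mathbb Z]$ of homotopy classes is isomorphic to $\bigcup_n k_n^{-1}\mathbb Z\subset\mathbb Q$, with $[\chi]$ corresponding to $1$.

The group $\Sigma/\iota(\mathbb R)\cong G/\mathbb Z$ is divisible and has cardinality $\mathfrak c$. Its torsion subgroup is countable, since $\iota(\mathbb R)$ is divisible and $\Sigma$ has only finitely many elements of each finite order. Its quotient $V$ by the torsion subgroup is therefore a $\mathbb Q$-vector space of dimension $\mathfrak c$. Let
$$\rho:\Sigma\to V$$
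be the quotient homomorphism. Since $\rho[c,t]$ does not depend on $t$, we also denote it by $\rho(c)$. Note that $\rho(c+1)=\rho(c)$.

## 3. Inserting arcs

For distinct $c,d\in G$, let $v(c,d)\ge1$ be the least $n$ with $c_n\ne d_n$. The function $v$ is translation invariant. For fixed $c$, each *shell* $\{d:v(c,d)=n\}$ is nonempty and clopen, and $v(c,d)\to\infty$ as $d\to c$.

For $r>0$ define a continuous function $E_r:[0,\infty)\to[0,1]$ by
$$E_r(0)=0,\qquad E_r(x)=\exp\bigl(-(\log(1/x))^r\bigr)\ \ (0<x<1),\qquad E_r(x)=1\ \ (x\ge1).$$
Then $E_r\circ E_s=E_{rs}$ and $E_1(x)=\min(x,1)$.

The construction takes two pieces of data:

* a $\tau$-invariant set $A\subset G\times\mathbb R$ whose sections $A_c=\{t:(c,t)\in A\}$ are countable;
* a $\tau$-invariant function $r:A\to(0,\infty)$.

For $a=(c,q)\in A$ define $f_a:G\times\mathbb R\to[-1,1]$ by
$$f_a(d,t)=\begin{cases}\operatorname{sgn}(t-q)\,E_{r(a)}(|t-q|)^{1/v(c,d)},&d\ne c,\\ \operatorname{sgn}(t-q),&d=c,\end{cases}$$
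where $\operatorname{sgn}0=0$. This function is nondecreasing in $t$ and continuous except at $a$. Put
$$Y=\bigl\{(z,(s_a)_{a\in A})\in(G\times\mathbb R)\times[-1,1]^A:\ s_a=f_a(z)\text{ whenever }a\ne z\bigr\}.$$
Let $\pi=(\gamma,\eta):Y\to G\times\mathbb R$ and $F_a:Y\to[-1,1]$ be the coordinate projections.

The set $Y$ is closed in the product, so $\pi$ is proper and $Y$ is locally compact. The fibre over $z\notin A$ is a point. The fibre over $a\in A$ is an *inserted arc*, parametrized by $F_a$. Put
$$\sigma(z)=(z,(f_a(z))_{a\in A}).$$
This is the only point over $z$ if $z\notin A$, and the midpoint of the inserted arc otherwise.

Near a point over $z$, every $F_a$ with $a\neq z$ equals $f_a\circ\pi$, and $f_a$ is continuous at $z$. Hence that point has a neighbourhood base of sets
$$\pi^{-1}(U)\quad(z\notin A),\qquad\qquad \pi^{-1}(U)\cap F_z^{-1}(O)\quad(z\in A),\tag{1}$$
with $U$ and $O$ open. In particular, $Y$ is first countable.

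Order $Y_c=\gamma^{-1}(c)$ first by $\eta$, and within an inserted arc by its parameter. Each $F_a$ is nondecreasing on each $Y_c$. Enumerate $A_c$ as $q_1,q_2,\dots$ (possibly a finite or empty list), and define the continuous function
$$u_c=\eta+\sum_i2^{-i}F_{(c,q_i)}:Y\to\mathbb R.\tag{2}$$
It satisfies $|u_c-\eta|\le1$ and is strictly increasing on $Y_c$. Also $Y_c$ is connected, because $\pi$ is proper with connected fibres. Therefore:

**(U)** *The map $(\gamma,u_c):Y\to G\times\mathbb R$ is proper, and $u_c|Y_c$ is an increasing homeomorphism onto $\mathbb R$.*

Since $f_{\tau a}\circ\tau=f_a$, the map $\tau$ acts on $Y$, with $F_{\tau a}\circ\tau=F_a$ and $\eta\circ\tau=\eta-1$. The quotient
$$X=X(A)=Y/\tau$$
is compact Hausdorff, and $Y\to X$ is a local homeomorphism that is injective on each $Y_c$. We also write $\pi$ for the induced surjection $X\to\Sigma$. Its fibres are points or inserted arcs, so $X$ is a first countable continuum.

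**Lemma 1.** *The continuum $X$ is circle-like, and $\pi:X\to\Sigma$ is a shape equivalence. Every continuous map from $X$ to a metric space is constant on all but countably many inserted arcs. If $|A|=\mathfrak c$, then $X$ has weight $\mathfrak c$.*

*Proof.* First suppose that $A$ consists of finitely many $\tau$-orbits, with representatives $a_1,\dots,a_k$. Put
$$\zeta=\frac1{1+2k}\Bigl(\eta+\sum_{j=1}^k\sum_{m\in\mathbb Z}\bigl(F_{\tau^ma_j}-\operatorname{sgn}m\bigr)\Bigr).$$
Only finitely many terms are nonzero on any set where $\eta$ is bounded, so $\zeta$ is continuous. Composition with $\tau$ decreases each inner sum by $2$. Thus $\zeta\circ\tau=\zeta-1$, and $\zeta-\eta$ is bounded. Moreover, $\zeta$ is strictly increasing on every $Y_c$.

It follows that $(\gamma,\zeta):Y\to G\times\mathbb R$ is an equivariant continuous bijection, so it induces a homeomorphism $X\to\Sigma$. The maps $(\gamma,(1-s)\zeta+s\eta)$, $0\le s\le1$, induce a homotopy from this homeomorphism to $\pi$.

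In general, $X$ is the inverse limit of the spaces $X(B)$, where $B\subset A$ ranges over finite unions of $\tau$-orbits. Indeed, the maps $X\to X(B)$ that forget coordinates are surjective and together separate points. Every open cover of $X$ is therefore refined by the preimage of an open cover of some $X(B)\cong\Sigma$. Hence $X$ is circle-like. By the finite case, all bonding maps are homotopy equivalences. Continuity of shape [MS] then shows that $X\to X(\emptyset)=\Sigma$ is a shape equivalence.

Let $f$ map $X$ continuously to a metric space, and let $\varepsilon>0$. Apply the refinement property to a cover by open sets whose images have diameter less than $\varepsilon$. This shows that only finitely many inserted arcs have image of diameter at least $\varepsilon$, which proves the second assertion.

Thus, if $|A|=\mathfrak c$, fewer than $\mathfrak c$ continuous real functions cannot separate the points of $X$. So the weight is at least $\mathfrak c$. It is at most $\mathfrak c$ by (1). ∎

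**Lemma 2.** *The continuum $X$ is separable and indecomposable. Each nondegenerate proper subcontinuum is the image of a compact interval in some $Y_c$, and is therefore an arc.*

*Proof.* We first show that the one-point fibres of $\pi$ are dense. Let $a=(c,q)\in A$ and $0<|s|<1$. Choose $d_n$ with $v(c,d_n)=n$, and $t_n$ with $f_a(d_n,t_n)=s$. Then $E_{r(a)}(|t_n-q|)=|s|^n$, so $t_n\to q$. Perturb $t_n$ slightly to avoid the countable set $A_{d_n}$, keeping $t_n\to q$ and $f_a(d_n,t_n)\to s$. By (1), the points over $(d_n,t_n)$ converge to the point over $a$ with parameter $s$. This proves density.

Consequently no proper closed subset of $X$ maps onto $\Sigma$. Choosing one point over each member of a countable dense subset of $\Sigma$ therefore gives a dense subset of $X$.

It also follows that proper subcontinua of $X$ project to proper subcontinua of $\Sigma$. So $X$ is indecomposable because $\Sigma$ is. The last assertion follows from (S) and (U). ∎

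## 4. Two kinds of homeomorphisms

Let $T(c,t)=(c+b,g(t))$, where $b\in G$ and $g$ is an increasing homeomorphism of $\mathbb R$. Call $T$ *liftable* if $T(A)=A$ and
$$f_{Ta}(Tz)-f_a(z)\to0\quad\text{as }z\to a,\qquad\text{for every }a\in A.\tag{3}$$

**Lemma 3.** *A liftable map $T$ lifts to a homeomorphism $\widetilde T$ of $Y$ with $\widetilde T\sigma=\sigma T$. If $g(t+1)=g(t)+1$ for all $t$, then $\widetilde T$ induces a homeomorphism of $X$.*

*Proof.* Send the fibre over $z$ to the fibre over $Tz$, preserving the parameter on inserted arcs. By (3), the function $\delta_a=f_{Ta}\circ T-f_a$ is continuous everywhere. The identities
$$\pi\widetilde T=T\pi,\qquad F_{Ta}\circ\widetilde T=F_a+\delta_a\circ\pi$$
show that $\widetilde T$ is continuous. The same argument applies to $T^{-1}$, which is also liftable. Under the last hypothesis, $\widetilde T$ commutes with $\tau$. ∎

A homeomorphism is *supported in* a set if it is the identity outside that set. Call a bounded interval $(\alpha,\beta)$ *flexible* if the following holds for every compact interval $I\subset(\alpha,\beta)$: each increasing homeomorphism of $\mathbb R$ supported in $I$ is a uniform limit of increasing homeomorphisms $g$, supported in $I$, for which $\mathrm{id}\times g$ is liftable.

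**Lemma 4.** *Let $(\alpha,\beta)$ be flexible and let $c\in G$. All points of $Y_c$ strictly between $\sigma(c,\alpha)$ and $\sigma(c,\beta)$ project into a single orbit of $X$.*

*Proof.* Subintervals of a flexible interval are flexible. By covering with overlapping subintervals, we may assume that $\beta-\alpha<1$.

Write $u=u_c$, and let $y_0,y_1$ be two of the points in question. Choose an increasing homeomorphism $\varphi$ of $\mathbb R$ with $\varphi(u(y_0))=u(y_1)$, supported in a compact interval
$$I\subset\bigl(u(\sigma(c,\alpha)),\,u(\sigma(c,\beta))\bigr).$$

Let $C_n\subset Y$ be the clopen set of points lying over the $n$th shell about $c$. On $C_n$ we have $u=w_n\circ\eta$, where
$$w_n(t)=t+\sum_i2^{-i}\operatorname{sgn}(t-q_i)\,E_{r(c,q_i)}(|t-q_i|)^{1/n}.$$
Each $w_n$ is an increasing homeomorphism of $\mathbb R$. By dominated convergence, $w_n(t)\to u(\sigma(c,t))$ for every $t$. Hence there is $n_0$ such that $w_n^{-1}(I)\subset(\alpha,\beta)$ for all $n\ge n_0$.

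For $n\ge n_0$, apply flexibility to $w_n^{-1}\varphi w_n$. This gives $g_n$, supported in $(\alpha,\beta)$, such that $\mathrm{id}\times g_n$ is liftable and
$$\sup_t|w_n(g_n(t))-\varphi(w_n(t))|<1/n.\tag{4}$$
For $n<n_0$ put $g_n=\mathrm{id}$. Define $h:Y\to Y$ by
$$h=\widetilde{\mathrm{id}\times g_n}\ \text{ on }C_n,\qquad\qquad h=(u|Y_c)^{-1}\circ\varphi\circ u\ \text{ on }Y_c.$$
Then $h$ is a bijection, $\gamma h=\gamma$, and $h(y_0)=y_1$. It is continuous on each $C_n$.

Suppose $x_j\to y\in Y_c$. We have $uh=\varphi u$ on $Y_c$, and (4) gives $|uh-\varphi u|<1/n$ on $C_n$ for $n\ge n_0$. Each $C_n$ contains only finitely many terms of the sequence, so
$$(\gamma,u)(h(x_j))\to(c,\varphi(u(y))).$$
By (U), the map $(\gamma,u)$ is proper, and $h(y)$ is the only preimage of this limit. Therefore $h(x_j)\to h(y)$, and $h$ is continuous.

The map $h$ is supported in the compact set $Q=\eta^{-1}[\alpha,\beta]$, so it is a homeomorphism. The sets $\tau^mQ$, $m\in\mathbb Z$, are pairwise disjoint and locally finite. Using $\tau^mh\tau^{-m}$ on $\tau^mQ$ and the identity elsewhere, we obtain a homeomorphism that commutes with $\tau$. It descends to the required homeomorphism of $X$. ∎

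## 5. Proof of Theorem A

For each $\kappa$ we construct spaces $X_\theta$, indexed by a set of cardinality $2^{\mathfrak c}$, from data with $|A|=\mathfrak c$. They have properties 1–3 of Theorem A by Section 3. We shall prove:

**(I)** $X_\theta$ has exactly $\kappa$ orbits.

**(II)** If a homeomorphism $\Phi:X_\theta\to X_{\theta'}$ satisfies $\pi\Phi=\pi$, then $\theta=\theta'$.

These two statements imply the theorem. Fix $\theta$, and for each $\theta'$ with $X_{\theta'}\cong X_\theta$ choose a homeomorphism $h_{\theta'}:X_\theta\to X_{\theta'}$. By (II), the maps $\pi h_{\theta'}:X_\theta\to\Sigma$ are pairwise distinct. Since $X_\theta$ is separable, there are at most $\mathfrak c$ continuous maps $X_\theta\to\Sigma$. So each homeomorphism type occurs for at most $\mathfrak c$ indices, and there are $2^{\mathfrak c}$ types.

### 5.1. The cases $\kappa=1$ and $\aleph_0\le\kappa\le\mathfrak c$

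If $\kappa=1$, let $W=V$. Otherwise choose a subspace $W\subset V$ with $\dim W=\mathfrak c$ and $\dim V/W=\kappa$.

The sets $D_k=k\sqrt2+\mathbb Q$, $k\in\mathbb Q$, are countable, dense and pairwise disjoint. For each of the $2^{\mathfrak c}$ linear maps $\theta:W\to\mathbb Q$, let $X_\theta$ be given by
$$A=\{(c,t):\rho(c)\in W,\ t\in D_{\theta(\rho(c))}\},\qquad r\equiv1.$$
The set $A$ is a subgroup of $G\times\mathbb R$ containing $(1,-1)$, so it is $\tau$-invariant. The simplest instance is $\kappa=1$, $\theta=0$, where $A=G\times\mathbb Q$.

The nondegenerate fibres of $\pi$ determine $A$, and $A$ determines $\theta$. This proves (II).

**Lemma 5.** *For these data, every bounded open interval is flexible.*

*Proof.* Let $g$ be an increasing $C$-bi-Lipschitz homeomorphism of $\mathbb R$ with $g(D_k)=D_k$ for all $k$. Then $\mathrm{id}\times g$ preserves $A$. For $z=(d,t)$ near $a=(c,q)$, the difference in (3) vanishes if $d=c$. If $v(c,d)=n$, its absolute value is
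$$\bigl|\,|g(t)-g(q)|^{1/n}-|t-q|^{1/n}\bigr|\le C^{1/n}-1.$$
So $\mathrm{id}\times g$ is liftable.

Now let $\psi$ be an increasing homeomorphism supported in a compact interval $I$, and let $\varepsilon>0$. Choose partitions $x_0<\dots<x_N$ and $y_0<\dots<y_N$ of $I$, with interior points in $D_0$, such that
$$\psi(x_{i+1})-\psi(x_i)<\varepsilon,\qquad |y_i-\psi(x_i)|<\varepsilon.$$
Choose $C$ so that the linear interpolation of $x_i\mapsto y_i$ has all its slopes in the open interval $(1/C,C)$.

Extend this finite map by back-and-forth over the countable set $I\cap\bigcup_kD_k$. To add a point $x\in D_k$ to the domain, choose its image in $D_k$ so close to the interpolated value that all slopes remain in $(1/C,C)$. Add points to the range in the same way.

The resulting map extends continuously to $I$, and by the identity to $\mathbb R$. The extension is $C$-bi-Lipschitz, maps each $D_k$ onto itself, and is within $2\varepsilon$ of $\psi$. ∎

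By Lemmas 4 and 5, each $Y_c$ projects into one orbit. Translation by an element of $A$ is liftable, since the difference in (3) is identically zero, and it descends to $X_\theta$. These translations carry $Y_c$ to $Y_{c+b}$ for every $b$ with $\rho(b)\in W$. Thus each fibre of the surjection
$$\bar\rho:X_\theta\to V/W,\qquad \bar\rho(x)=\rho(\pi(x))+W,$$
lies in one orbit. For $\kappa=1$ this proves that $X_\theta$ is homogeneous. For infinite $\kappa$ it shows that there are at most $|V/W|=\kappa$ orbits.

For the lower bound we adapt the standard description of maps between solenoids up to homotopy (cf. [Sc]). Let $h$ be a homeomorphism of $X_\theta$. By Lemma 1, the group $[X_\theta,\mathbb R/\mathbb Z]$ embeds in $\mathbb Q$, and $[\chi\pi]\neq0$. So there are integers $m\ge1$ and $l$ with $m[\chi\pi h]=l[\chi\pi]$.

The null-homotopic map $\chi\circ(m\,\pi h-l\,\pi)$ has a continuous lift $\xi:X_\theta\to\mathbb R$. The map $m\,\pi h-l\,\pi-\iota\xi$ takes the connected space $X_\theta$ into the Cantor set $\ker\chi$, so it is constant. Applying $\rho$ gives
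$$\rho\pi h=\tfrac lm\,\rho\pi+b\qquad\text{for some }b\in V.$$
Here $l\ne0$, because $\rho\pi h$ is surjective.

By Lemma 1, $\pi h$ is constant on some inserted arc. The image of that arc under $h$ is a nondegenerate subset of a fibre of $\pi$, so it lies in an inserted arc. Since $\rho\pi$ takes all inserted arcs into $W$, we get $b\in W$. Hence $\bar\rho h=\frac lm\bar\rho$.

The subspace $\mathbb Q\,\bar\rho(x)$ of $V/W$ is therefore an invariant of the orbit of $x$. There are $\kappa$ such subspaces, which proves (I).

### 5.2. The case $2\le\kappa<\aleph_0$

Let $m=\kappa-1$. Put $P_0=\emptyset$ and $P_1=\mathbb Z$. For $j\ge1$, obtain $P_{j+1}$ by adding to each complementary interval of $P_j$ an increasing $\mathbb Z$-indexed sequence that converges to the two ends of that interval. Make these choices $1$-periodic.

Let $P=P_m$ and $D=P_m\setminus P_{m-1}$. The set $P$ is countable and closed, and the points of $P_j\setminus P_{j-1}$ have Cantor–Bendixson rank $m-j$ in $P$. Call the components of $\mathbb R\setminus P$ *gaps*. Both ends of each gap lie in $D$, and each point of $D$ is an end of two gaps.

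For each of the $2^{\mathfrak c}$ linear maps $\theta:V\to\mathbb Q$, let $X_\theta$ be given by
$$A=G\times D,\qquad r(c,q)=2^{\theta(\rho(c))}.$$
Put
$$N_j=\sigma\bigl(G\times(P_j\setminus P_{j-1})\bigr),\qquad N=N_1\cup\dots\cup N_m.$$
To prove (I), we show that the orbits are exactly the images of $N_1,\dots,N_m$ and $Y\setminus N$.

*Each of these sets projects into one orbit.* Given $b\in G$, put $s=2^{-\theta(\rho(b))}$. Working gap by gap, choose an increasing homeomorphism $g$ of $\mathbb R$ that fixes $P$ pointwise, commutes with $t\mapsto t+1$, and satisfies
$$g(q\pm x)=q\pm E_s(x)$$
for each $q\in D$ and all sufficiently small $x\geq 0$ (depending on $q$). For $T(c,t)=(c+b,g(t))$ we have $r(Ta)s=r(a)$. Hence $f_{Ta}\circ T=f_a$ near each $a\in A$, and $T$ is liftable. These maps change the $G$-coordinate arbitrarily.

The gaps are naturally indexed by $\mathbb Z^m$ in lexicographic order. Likewise the points of $P_j\setminus P_{j-1}$, as left ends of the complementary intervals of $P_j$, are indexed by $\mathbb Z^j$. Given a translation of $\mathbb Z^m$, map each gap onto the translated gap by an increasing homeomorphism with slope $1$ near both ends, making the choices periodically. This extends to a homeomorphism $g$ of $\mathbb R$ commuting with $t\mapsto t+1$. Since $g$ is a translation near each point of $D$, the map $\mathrm{id}\times g$ is liftable. These maps act transitively on the gaps and on each $P_j\setminus P_{j-1}$.

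By Lemma 3, each $N_j$ therefore projects into one orbit. Every gap is flexible, because a homeomorphism supported in a compact subinterval of a gap is the identity near $D$. Every point of $Y\setminus N$ lies strictly between $\sigma(c,\alpha)$ and $\sigma(c,\beta)$ for some $c$ and some gap $(\alpha,\beta)$. So Lemma 4, together with the maps above, shows that $Y\setminus N$ projects into one orbit.

*These orbits are distinct.* We claim that $N$ is exactly the set of points with no metrizable neighbourhood.

By (1), every neighbourhood of a point of $N$ contains the whole inserted arc over $(d,q)$ for some fixed $q\in D$ and uncountably many $d$. Let $e_d$ be the upper end of this arc. Then $F_{(d,q)}(e_d)=1$, while $F_{(d,q)}(e_{d'})=0$ for $d'\ne d$. These points form an uncountable discrete subspace. So no compact neighbourhood, and hence no neighbourhood, is metrizable.

Let $y\notin N$. If $\eta(y)\notin P$, then $\pi$ is injective near $y$. Otherwise $y$ lies over some $a=(c,q)\in A$, and $F_a(y)\ne0$. For small $\varepsilon$, the open set $\{F_a\ne0,\ |\eta-q|<\varepsilon\}$ meets no other inserted arc, so $(\pi,F_a)$ is injective on it. In both cases a compact neighbourhood of $y$ is metrizable. This proves the claim.

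In particular $N$ is closed, so $\eta$ maps $N\cap Y_c$ homeomorphically onto $P$. Let $\bar N$ be the image of $N$ in $X_\theta$. It is invariant under all homeomorphisms. If $x$ is in the image of $N_j$ and $I$ is any arc having $x$ as a non-endpoint, Lemma 2 shows that $x$ has Cantor–Bendixson rank $m-j$ in $\bar N\cap I$. So $j$ is an orbit invariant, and (I) follows.

*Proof of (II).* Suppose $\theta\ne\theta'$. After interchanging them if necessary, there is $a=(c,q)\in A$ whose exponents in $X_\theta$ and $X_{\theta'}$ satisfy $r<r'$. Fix $s\in(0,1)$, and choose $z_n=(d_n,q+x_n)$ with
$$v(c,d_n)=n,\qquad (\log(1/x_n))^r=n\log(1/s).$$
Then $z_n\to a$, and $z_n\notin A$ for large $n$. For $\theta$ we have $f_a(z_n)=s$. For $\theta'$ we have
$$f_a(z_n)=\exp\Bigl(-\tfrac1n\bigl(n\log(1/s)\bigr)^{r'/r}\Bigr)\to0.$$
Thus a continuous $\Phi:X_\theta\to X_{\theta'}$ with $\pi\Phi=\pi$ sends every point over $a$ with parameter in $(0,1)$ to the midpoint. It is not injective. This proves (II) and completes the proof of Theorem A. ∎

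## 6. Sharpness

**Proposition 6.**

1. *A first countable continuum has at most $\mathfrak c$ orbits. There are at most $2^{\mathfrak c}$ such continua up to homeomorphism.*
2. *An indecomposable arc continuum has at most $2^{2^{\aleph_1}}$ points, and hence at most that many orbits.*

*Proof.* (1) By Arhangel'skii's theorem [E], a first countable compact Hausdorff space has at most $\mathfrak c$ points. It therefore has a base of size at most $\mathfrak c$. There are at most $(2^{\mathfrak c})^{\mathfrak c}=2^{\mathfrak c}$ such bases on subsets of a fixed set of size $\mathfrak c$.

(2) Fix an oriented arc $I_0$. By indecomposability, the union of two arcs containing $I_0$ is a proper subcontinuum, hence an arc. The union $C$ of all these arcs is a composant, so it is dense. Their compatible orientations linearly order $C$, and every nondegenerate closed bounded interval of $C$ is an arc.

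A real interval contains no strictly monotone $\omega_1$-sequence. So the cofinality and coinitiality of $C$ are at most $\omega_1$, and $C$ is a union of at most $\aleph_1$ arcs. The continuum therefore has density at most $\aleph_1$. A Hausdorff space of density $\delta$ has at most $2^{2^\delta}$ points. ∎

## 7. Long solenoids with infinitely many orbits

Let $\kappa$ be infinite, and use the notation $L$ of Section 2. The *germ* of an ordered set at $x$ is the isomorphism type of a pointed interval around $x$, up to shrinking the interval. Left and right germs are defined similarly. The *left character* of $x$ is the cofinality of the set of its predecessors, and the *right character* is defined symmetrically. We use two observations.

* By (S), the germ of $L$ at $x$, up to reversal, is a topological invariant of the point $[c,x]\in S(\Lambda,\vec p)$.
* Translations of $G$ and order automorphisms of $\Lambda$ induce homeomorphisms of $S(\Lambda,\vec p)$. So all points lying over one orbit of $\operatorname{Aut}(\Lambda)$ are in one orbit.

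Let $\Lambda_\kappa$ be the closed long line of ordinal length $\omega_1\cdot\omega^\kappa$, as in [BGK]. Put $M=\{\omega_1\cdot\beta:\beta\le\omega^\kappa\}$. Then $|M|=\kappa$, and $\Lambda_\kappa\setminus M$ consists of $\kappa$ copies of the long interval $(0,\omega_1)$. Any two points of one such copy lie inside a real subinterval of it, so they are related by an automorphism. Hence $\operatorname{Aut}(\Lambda_\kappa)$ has at most $\kappa$ orbits.

The set $M\setminus\{0\}$ is the closure of the set of points of uncountable character. For $\alpha<\kappa$, the point $\omega_1\cdot\omega^\alpha$ has Cantor–Bendixson rank $\alpha$ in it. So $\kappa$ distinct germs occur at interior points of $\Lambda_\kappa$, even up to reversal.

**Proposition 7** (the conjecture of [BGK, §3]). *The orbits of $S(\Lambda_\kappa,\vec p)$ are exactly the sets lying over single points of $M$ (with the two ends identified) and over single components of $\Lambda_\kappa\setminus M$.*

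*Proof.* Each of these sets lies in one orbit, by the observations above.

Conversely, let $h$ be a homeomorphism and let $c\in G$. By (S), there are $c'\in G$ and a monotone bijection $g$ of $L$ with $h[c,x]=[c',g(x)]$ for all $x$. Uncountable character occurs only on the left, so $g$ is increasing.

The map $g$ preserves $\widetilde M=\mathbb Z\times(M\setminus\{\max M\})$, which is the closure of the set of points of uncountable character in $L$. The points of rank $\kappa$ in $\widetilde M$ are exactly the points $(n,0)$, so $g$ shifts these by a fixed integer. Since well-orders are rigid, $g$ agrees with that shift on all of $\widetilde M$. Hence $h$ preserves each of the listed sets. ∎

### Proof of Theorem B(1)

We use the classical method of coding stationary sets into linear orders. To keep the number of orbits small, we choose the sets to be nonreflecting and the order to be self-similar. See [J] for the standard set theory used below.

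**Step 1: stationary sets.** Let
$$R=\{\mu^+:\mu\text{ is regular and }\kappa<\mu^+\le\lambda\}.$$
There are at most $\kappa$ infinite cardinals $\le\lambda$, so $|R|\le\kappa$. The hypothesis on $\lambda$ gives $\sum_{\nu\in R}\nu=\lambda$.

For each $\nu=\mu^+\in R$ choose a stationary subset
$$H_\nu\subset\{\alpha:\mu<\alpha<\nu,\ \operatorname{cf}\alpha=\mu\}$$
of $\nu$, and put $H=\bigcup_\nu H_\nu$. The set on the right splits into $\nu$ disjoint stationary sets. So there are $2^\nu$ choices for the class $[H_\nu]$ modulo nonstationary sets, and $\prod_{\nu\in R}2^\nu=2^\lambda$ choices for the sequence of classes.

$(*)$ *If $\alpha\le\lambda$ has uncountable cofinality and $\alpha\notin R$, then some club in $\alpha$ misses $H$.*

If $\alpha$ is a limit cardinal, take the cardinals below it. If $\alpha$ is a successor cardinal outside $R$, then $H\cap\alpha$ is bounded in $\alpha$. Otherwise $\mu<\alpha<\mu^+$ for $\mu=|\alpha|$. All members of $H\cap(\mu,\alpha)$ then have cofinality $\mu\ge\operatorname{cf}\alpha$, whereas $\alpha$ has a club consisting of ordinals of cofinality less than $\operatorname{cf}\alpha$. This proves $(*)$.

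**Step 2: an ordered continuum.** Obtain $K$ from the ordinal $\lambda+2$ by inserting a reversed copy of $\omega_1$ immediately after each member of $H$. This is a complete linear order with isolated endpoints. Each of its nondegenerate intervals contains a *jump*, that is, a pair of adjacent points.

Put $K_1=K$. Obtain $K_{n+1}$ by replacing each jump of $K_n$ by a copy of $K$ with the same two endpoints. Let $J$ be the Dedekind completion of the dense order $\bigcup_nK_n$. Then $J$ is an ordered continuum of weight $\lambda$, each $K_n$ is closed in $J$, and each jump of $K_n$ spans a copy of $J$.

A point outside $\bigcup_nK_n$ lies in a sequence of jumps shrinking to it, so both its characters are countable. If $x$ has an immediate neighbour on one side in some $K_n$, it has one on that side in all later $K_n$, and these neighbours converge to $x$. So its character on that side is countable. Consequently, every one-sided germ of uncountable character is a copy of the germ at a point of $K_1$ that is a limit of $K_1$ from that side.

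Call a point *good* if it is an isolated non-endpoint of some $K_n$. Good points are dense in $J$. On each side of a good point there are arbitrarily short adjoining intervals isomorphic to $J$.

$(**)$ *If $x<y$, the right character of $x$ is countable, and the left character of $y$ is countable, then $[x,y]\cong J$.*

We use Lindenbaum's theorem [R, Chapter 1]: if a linear order $P$ is isomorphic to an initial segment of $Q$, and $Q$ is isomorphic to a final segment of $P$, then $P\cong Q$.

Suppose first that $x$ and $y$ are good. The interval $[\min J,y]$ is initial in $J$ and has a final segment isomorphic to $J$, so it is isomorphic to $J$. Its final segment $[x,y]$ has an initial segment isomorphic to $J$, so $[x,y]\cong J$.

In general, $(x,y)$ is a $\mathbb Z$-indexed union of consecutive intervals with good endpoints. So all the intervals in $(**)$ are isomorphic to one another, and $J$ itself is one of them. This proves $(**)$.

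**Step 3: counting germs.** Suppose that $x$ has uncountable left character $\nu$. Take a continuous increasing sequence $(x_i)_{i<\nu}$ converging to $x$. Let $e^-(x)$ be the class, modulo nonstationary subsets of $\nu$, of
$$\{i<\nu:x_i\text{ has uncountable right character}\}.$$
Any two such sequences agree on a club, so $e^-(x)$ is an invariant of the left germ. Define $e^+(x)$ symmetrically. These definitions also make sense in $L$.

Suppose $x\in J$ and $e^-(x)=0$. Pass to a club on which all terms have countable right character, and replace the nonlimit terms by good points. By $(**)$, every interval $[x_i,x_{i+1}]$ is then isomorphic to $J$. So the left germ at $x$ depends only on $\nu$. The same holds for countable left character, and symmetrically on the right.

In $J$, the invariant $e^+$ always vanishes, because each point of a reversed $\omega_1$ has an immediate predecessor in $K$. By $(*)$, the invariant $e^-$ vanishes except at copies of the points $\nu\in R$, where it equals $[H_\nu]$. Thus $J$ has at most $\kappa$ germs.

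If two interior points have the same germ, restrict an isomorphism between their neighbourhoods to an interval whose endpoints have countable character on both sides. By $(**)$, it extends to an automorphism of $J$. Hence $\operatorname{Aut}(J)$ has at most $\kappa$ orbits.

**Step 4: the solenoid.** Let $\Lambda$ consist of $J$ followed by $\Lambda_\kappa$, with the adjoining endpoints identified. Then $S(\Lambda,\vec p)$ has weight $\lambda$. It has at most $\kappa$ orbits, because $\operatorname{Aut}(\Lambda)$ does. It has at least $\kappa$ orbits because of the germs in $\Lambda_\kappa$.

The copies of $\Lambda_\kappa$ contribute no nonzero value of $e^\pm$. So for each $\nu\in R$, the class $[H_\nu]$ is the only nonzero value of $e^\pm$ occurring in $L$ at character $\nu$. The homeomorphism type of $S(\Lambda,\vec p)$ therefore determines $([H_\nu])_{\nu\in R}$. By Step 1 we obtain $2^\lambda$ types. ∎

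### Proof of Theorem B(2) and the count under GCH

If $S(\Lambda,\vec p)$ has $\kappa$ orbits, then at most $\kappa$ cardinals occur as one-sided characters in $L$. There are $\kappa^+$ infinite successor cardinals below $\aleph_{\kappa^+}$, so one of them, say $\mu^+$, does not occur.

By completeness, $\Lambda$ contains no strictly monotone sequence of length $\mu^+$. Compare the order of $\Lambda$ with a well-ordering and apply the Erdős–Rado theorem $(2^\mu)^+\to(\mu^+)^2_2$. This gives $|\Lambda|\le2^\mu$.

Under GCH it follows that $|\Lambda|<\aleph_{\kappa^+}$, and there are at most $\aleph_{\kappa^+}$ isomorphism types of such orders. Part (1), applied to double successor cardinals $\lambda$ cofinal in $\aleph_{\kappa^+}$, gives the matching lower bound. ∎

**Question.** Can an indecomposable circle-like arc continuum have more than $\mathfrak c$ orbits? By Proposition 6, such a continuum could not be first countable and would have at most $2^{2^{\aleph_1}}$ orbits.

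## References

[B1] J. P. Boroński, *On indecomposable $\frac12$-homogeneous circle-like continua*, Topology Appl. 160 (2013), 59–62.

[B2] J. P. Boroński, *On the number of orbits of the homeomorphism group of solenoidal spaces*, Topology Appl. 182 (2015), 98–106.

[B3] J. P. Boroński, *Orbits of the pseudo-circle revisited*, arXiv:2612.07300.

[BGK] J. P. Boroński, G. Gruenhage and G. Kozlowski, *$1/\kappa$-homogeneous long solenoids*, arXiv:1412.8508.

[BS] J. P. Boroński and M. Smith, *Continuous curves of nonmetric pseudo-arcs and semi-conjugacies to interval maps*, arXiv:1701.01862.

[E] R. Engelking, *General Topology*, 2nd ed., Heldermann, 1989.

[F] V. V. Fedorchuk, *An example of a homogeneous bicompactum with noncoincident dimensions*, Dokl. Akad. Nauk SSSR 198 (1971), 1283–1286.

[GH] A. Gutek and C. L. Hagopian, *A nonmetric indecomposable homogeneous continuum every proper subcontinuum of which is an arc*, Proc. Amer. Math. Soc. 86 (1982), 169–172.

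[H] C. L. Hagopian, *A characterization of solenoids*, Pacific J. Math. 68 (1977), 425–435.

[J] T. Jech, *Set Theory*, 3rd ed., Springer, 2003.

[JMP] R. Jiménez-Hernández, P. Minc and P. Pellicer-Covarrubias, *A family of circle-like, $\frac1n$-homogeneous, indecomposable continua*, Topology Appl. 160 (2013), 930–936.

[MS] S. Mardešić and J. Segal, *Shape Theory*, North-Holland, 1982.

[PV] P. Pyrih and B. Vejnar, *Half-homogeneous indecomposable circle-like continuum*, Topology Appl. 160 (2013), 56–58.

[R] J. G. Rosenstein, *Linear Orderings*, Academic Press, 1982.

[Sc] W. Scheffer, *Maps between topological groups that are homotopic to homomorphisms*, Proc. Amer. Math. Soc. 33 (1972), 562–567.
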